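\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}[1][.]%
 {\begin{trivlist}\item[]\textbf{Proof#1 }}%
 {\hspace*{\fill}$\square$\end{trivlist}}

\def\rmi{\mathrm{i}}
\def\m{\boldsymbol{m}}
\def\e{\boldsymbol{e}}
\def\3{\boldsymbol{\hat e}_3}
\def\sn{\mathrm{sn}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\begin{center}
{\LARGE A short proof of wavetrain stability in axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equations}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equation has a family of wavetrains, whose spectral stability was analyzed by Melcher and Rademacher. We give a short proof of their stability theorem. A single identity for the real parts of the eigenvalues replaces the separate study of fold, sideband, Hopf and Turing instabilities, and yields a necessary and sufficient condition for stability at all parameter values. The condition also shows that the original statement needs three corrections, and that a stable wavetrain can undergo a Hopf instability, which had been left open.
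\end{abstract}

\section{Introduction}\label{s:intro}

We consider a magnetization $\m(x,t)\in\mathbb S^2$, $x\in\mathbb R$, governed by the Landau-Lifshitz-Gilbert-Slonczewski equation
\begin{equation}\label{e:llg}
\partial_t\m=\m\times\Big[\alpha\partial_t\m-\partial_x^2\m+(\mu m_3-h)\3+\frac{\beta}{1+c\,m_3}\,\m\times\3\Big].
\end{equation}
Here $\alpha>0$ is the damping, $\mu,h,\beta\in\mathbb R$ are the anisotropy, the applied field and the current, and $c\in(-1,1)$ is the polarization parameter. A \emph{wavetrain} with wavenumber $k$, frequency $\omega$ and altitude $z\in(-1,1)$ is a solution of the form
\[
m_1+\rmi m_2=r\,e^{\rmi(kx-\omega t)},\qquad m_3=z,\qquad r=\sqrt{1-z^2}.
\]
Melcher and Rademacher \cite{MR} studied the patterns of \eqref{e:llg}. Their central result on wavetrains, and the subject of this note, is the stability theorem \cite[Theorem 3]{MR}, together with its special case $c=0$ \cite[Theorem 4]{MR}. Their proof goes through the possible types of marginal spectrum one at a time. The sideband case requires two implicit differentiations of the dispersion relation and a discussion of the roots of a cubic in $k^2$. The Hopf case requires a separate elimination. None of these steps is needed below, and no result of \cite{MR} is used.

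In outline, the results are the following.

\paragraph{One identity for the spectrum.} (Lemma~\ref{l:crit}) Put
\begin{equation}\label{e:abk}
a=\mu-k^2,\qquad b=\frac{c\beta}{\alpha(1+cz)^2},\qquad \kappa=\frac{2kz}{r}.
\end{equation}
Each Fourier mode $\ell$ of the linearization has two eigenvalues. After scaling, the sum of their real parts is a negative multiple of $2\ell^2+a-b$. When this sum is nonzero, their product is a positive multiple of $\ell^2H(\ell^2)$, where
\begin{equation}\label{e:H}
H(L)=(L+a)(2L+a-b)^2-\kappa^2\big((2L+a)^2+\alpha^2b^2\big).
\end{equation}
Hence a wavetrain is stable if and only if $a>b$ and $H>0$ on $[0,\infty)$.

\paragraph{Stability of wavetrains.} (Theorem~\ref{t:main}, Corollary~\ref{c:var}) Each part of the stability theorem follows from \eqref{e:H} in a few lines. The sideband threshold, the required smallness of $\alpha$ and the stable sector at a fold all come out explicitly.

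\paragraph{Corrections and a Hopf instability.} (Remark~\ref{r:compare}, \S\ref{s:ex}) In three places \cite[Theorem 3]{MR} is not true as printed. We prove the corrected statement and show that each change is necessary. We also exhibit a Hopf instability for $c\beta<0$, which answers the question in \cite[Remark 1]{MR}.

\medskip
Section~\ref{s:model} puts \eqref{e:llg} into a convenient form and discusses earlier work. Section~\ref{s:poles} treats the steady states $\pm\3$, and \S\ref{s:wt} contains the theorem, its proof and the examples.

\section{Review of the equation}\label{s:model}

\paragraph{Spherical coordinates.}
Throughout we write
\[
g(z)=\frac{\beta}{\alpha(1+cz)},\qquad f(z)=h-g(z),\qquad\text{so that } b=f'(z).
\]
With $\Pi$ the projection onto the tangent plane at $\m$, the cross product of $\m$ with \eqref{e:llg} is the equivalent equation
\begin{equation}\label{e:tan}
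\alpha\m_t+\m\times\m_t=\Pi\big(\m_{xx}+(h-\mu m_3)\3\big)-\alpha g(m_3)\,\m\times\3 .
\end{equation}
For $\m=(e^{\rmi\varphi}\sin\theta,\cos\theta)$, its components along the unit vectors $\e_\varphi,\e_\theta$ are
\begin{equation}\label{e:sph}
\begin{aligned}
\theta_t-2\cos\theta\;\theta_x\varphi_x&=\sin\theta\,\big[\varphi_{xx}-\alpha\varphi_t+\alpha g(\cos\theta)\big],\\
\theta_{xx}-\alpha\theta_t&=\sin\theta\,\big[h-(\mu-\varphi_x^2)\cos\theta-\varphi_t\big].
\end{aligned}
\end{equation}

\paragraph{Related work.}
The closest work is \cite{MR}. The use of spherical coordinates and the reduction to a quadratic dispersion relation are as in that paper, and its sideband cubic $\Lambda$ equals $\alpha^2r^2H(0)$. To my knowledge it contains the only earlier treatment of wavetrain stability for $c\beta\ne0$; the subsequent papers \cite{SOR,RaSi} concern domain walls. For $c\beta=0$ the threshold coincides with the sonic curve of Iacocca, Silva and Hoefer \cite{ISH} and with the Landau critical gradient of spin superfluidity, see Sonin \cite[\S III]{Sonin}. Both were derived for the undamped equation. Stable sectors near a fold of homogeneous oscillations go back to Rademacher and Scheel \cite{RaSch}, and the analogous stability problem for complex Ginzburg-Landau equations is studied in \cite{MV}.

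The algebraic tool, \eqref{e:hermite} below, is the quadratic case of the classical Hermite-Hurwitz test for polynomials with complex coefficients \cite{Hermite,Frank}. We verify it directly. The contribution of this note is to observe that the test reduces to \eqref{e:H}, and to read off the theorem from there.

\section{Stability of the steady states $\m=\pm\3$}\label{s:poles}

Linearizing \eqref{e:tan} at $\pm\3$ gives, for $n=m_1+\rmi m_2$,
\[
(\alpha\pm\rmi)n_t=n_{xx}+\big(\mu\mp h+\rmi\alpha g(\pm1)\big)n .
\]
The mode $e^{\rmi\ell x}$ therefore has growth rate $\alpha(\mu-\mu^\pm-\ell^2)/(1+\alpha^2)$, where $\mu^\pm:=\pm f(\pm1)$. This recovers the thresholds of \cite[Lemma 1]{MR}.

\begin{Lemma}\label{l:poles}
The state $\pm\3$ is spectrally stable for $\mu<\mu^\pm$ and unstable for $\mu>\mu^\pm$.
\end{Lemma}

\section{Wavetrains}\label{s:wt}

\subsection{Existence of wavetrains}\label{s:exist}

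A wavetrain solves \eqref{e:sph} exactly when both square brackets vanish, that is,
\begin{equation}\label{e:exist}
\omega=-g(z),\qquad az=f(z).
\end{equation}
Thus, for given $\alpha,\beta,c,h$, the wavetrains off the equator are parametrized by $(z,k)$, with $\mu=k^2+a$ and $a=f(z)/z$. As functions of $z$,
\begin{equation}\label{e:der}
za'=b-a,\qquad b'=-\frac{2cb}{1+cz},\qquad \omega'=b.
\end{equation}

Let $c\beta\neq0$. Then $b\ne0$, so $\omega$ may replace $z$ as a coordinate. A \emph{fold point} is a wavetrain with $k=0$, $z=z_\sn\ne0$ and $a'=0$. There $a=b=\mu_\sn$, which has the sign of $c\beta$. With $\tilde\omega=\omega-\omega_\sn$ and $\gamma=2c/(1+cz_\sn)$, equations \eqref{e:der} give
\begin{equation}\label{e:fold}
a-b=\gamma\tilde\omega+O(\tilde\omega^2),\qquad
\mu-\mu_\sn=k^2-\frac{\gamma}{2z_\sn\mu_\sn}\,\tilde\omega^2+O(\tilde\omega^3).
\end{equation}
To leading order the level curves of $\mu$ are hyperbolas or ellipses. These are the hyperbolic and elliptic bifurcation points at $k=0$ of \cite{MR}.

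\subsection{Stability of wavetrains}\label{s:stab}

In the frame $\e_\varphi,\e_\theta$ the linearization at a wavetrain is a parabolic system with constant coefficients. Its $L^2$-spectrum therefore consists of the two eigenvalues of each Fourier mode $\ell\in\mathbb R$. A comoving frame changes only their imaginary parts. For $\ell=0$ one eigenvalue vanishes by symmetry. We call the wavetrain
\begin{itemize}
\item \emph{sideband stable} if the other eigenvalue at $\ell=0$ is negative, and the branch through the origin has real part $-d\ell^2+o(\ell^2)$ with $d>0$;
\item \emph{stable} if, in addition, all eigenvalues for $\ell\ne0$ have negative real part;
\item \emph{unstable} if some eigenvalue has positive real part.
\end{itemize}

\begin{Theorem}\label{t:main}
Let $\alpha>0$ and $|c|<1$, and put $b^\pm=c\beta/(\alpha(1\pm c)^2)$.
\begin{itemize}
\item[(a)] Near onset, the wavetrains with $k=0$ that branch off $\pm\3$ at $\mu=\mu^\pm$ are stable if $\mu^\pm>\max\{0,b^\pm\}$ and unstable if $\mu^\pm<\max\{0,b^\pm\}$. The branch is supercritical (it lies in $\mu>\mu^\pm$) if $\mu^\pm>b^\pm$, and subcritical if $\mu^\pm<b^\pm$.

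\item[(b)] A wavetrain is sideband stable if and only if $\mu>k^2+\max\{0,b\}$ and $|k|<k_*$, where
\begin{equation}\label{e:kstar}
k_*=\frac{r\,(a-b)}{2|z|}\sqrt{\frac{a}{a^2+\alpha^2b^2}},\qquad a=\frac{f(z)}{z},\quad b=f'(z),
\end{equation}
and $k_*=\infty$ for $z=0$. A sideband stable wavetrain is stable if $c\beta\ge0$, or if $\alpha$ is so small that $16\alpha\mu\le|c\beta|r^2$. A stable wavetrain can coexist with a stable state $\3$ or $-\3$ only if $c\beta\neq0$.

\item[(c)] For each $k$ at most one wavetrain is stable. A wavetrain is unstable if $k^2>\mu$. It is also unstable if $4k^2z^2>(1+\alpha^{-2})\mu r^2$, in particular if $k\ne0$ and $r$ is small.

\item[(d)] Near a fold point with $c\beta>0$, the sideband stable wavetrains are stable and fill the sector
\[
S|k|<\sgn(c)\,\tilde\omega+O(\tilde\omega^2),\qquad
S=\frac{|z_\sn|(1+cz_\sn)}{|c|\,r_\sn}\sqrt{(1+\alpha^2)\mu_\sn}>0,
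\]
whose opening angle is less than $\pi$. Near a fold point with $c\beta<0$ all wavetrains are unstable.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{r:compare}
For $\beta\ne0$ we have $b=\alpha\omega^2c/\beta$, so $\mu>k^2+b$ is the fold condition of \cite[Theorem 3(b)]{MR}. Theorem~\ref{t:main} contains all assertions of \cite[Theorem 3]{MR}, with the following three corrections.
\begin{enumerate}
\item The threshold $b^\pm$ is printed there with denominator $\alpha(1\pm c)$. This is a misprint: the calculation in \cite[\S4.3]{MR} has the square.
\item Instability at onset is identified there with subcriticality. By (a) this is right for $c\beta\geq0$. For $c\beta<0$, any $h$ with $b^\pm<\mu^\pm<0$ gives an unstable supercritical branch.
\item The statement there does not say what $k_*$ depends on, and its proof keeps $z$ fixed. The value \eqref{e:kstar} depends on $z$, but not on $\mu$ or $k$. A threshold common to all altitudes exists for $c\beta=0$ (Corollary~\ref{c:var}), but can fail to exist for either sign of $c\beta$ (\S\ref{s:ex}).
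\end{enumerate}
The smallness of $\alpha$ in (b) refers to a given altitude, as does the argument in \cite{MR}. If instead $\beta\neq0$, $c$, $h$ and $\mu$ are fixed, the assertion holds trivially. Indeed, sideband stability gives $0<a\le\mu$, hence $|\beta|/(2\alpha)<|g(z)|=|h-az|\le|h|+\mu$, which is impossible for small $\alpha$.
\end{Remark}

\paragraph{The dispersion relation.}
Perturb $\varphi$ by $u/r$ and $\theta$ by $v$. Since the brackets in \eqref{e:sph} vanish at the wavetrain, the linearization is
\begin{align*}
v_t-2kz\,v_x&=u_{xx}-\alpha u_t+\alpha r^2b\,v,\\
v_{xx}-\alpha v_t&=r^2a\,v+2kz\,u_x-u_t .
\end{align*}
It has a nonzero solution proportional to $\exp(r^2\lambda t+\rmi r\ell x)$ if and only if
\[
(\alpha\lambda+\ell^2)(\alpha\lambda+\ell^2+a)+(\lambda-\rmi\kappa\ell)(\lambda-\rmi\kappa\ell-\alpha b)=0 .
\]
The scaling by $r$ does not affect stability. Writing $N=1+\alpha^2$, $L=\ell^2$ and $s=2L+a$, this equation is $N\lambda^2+p\lambda+q=0$ with
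\begin{equation}\label{e:pq}
p=\alpha(s-b)-2\rmi\kappa\ell,\qquad q=L(L+a-\kappa^2)+\rmi\alpha b\kappa\ell .
\end{equation}

\begin{Lemma}\label{l:crit}
The two roots $\lambda_j=x_j+\rmi y_j$ satisfy
\begin{equation}\label{e:key}
N(x_1+x_2)=-\alpha(2L+a-b),\qquad
N^3\,x_1x_2\,|\lambda_1+\bar\lambda_2|^2=\alpha^2L\,H(L).
\end{equation}
Consequently the wavetrain is
\begin{itemize}
\item[(i)] unstable if $a<b$, or if $H(L)<0$ for some $L>0$;
\item[(ii)] sideband stable if and only if $a>b$ and $H(0)>0$;
\item[(iii)] stable if and only if $a>b$ and $H>0$ on $[0,\infty)$.
\end{itemize}
\end{Lemma}

\begin{Proof}
Insert $p=-N(\lambda_1+\lambda_2)$ and $q=N\lambda_1\lambda_2$. This gives the first formula in \eqref{e:key}, and also
\begin{align}
\Re p\,\Re(p\bar q)-N(\Im q)^2
&=N^3\big[(x_1+x_2)(x_2|\lambda_1|^2+x_1|\lambda_2|^2)-(x_1y_2+x_2y_1)^2\big]\nonumber\\
&=N^3x_1x_2\big[(x_1+x_2)^2+(y_1-y_2)^2\big].\label{e:hermite}
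\end{align}
The last bracket is $|\lambda_1+\bar\lambda_2|^2$. By \eqref{e:pq}, the left side equals
\[
\alpha^2L\big[(s-b)^2(L+a-\kappa^2)-2b(s-b)\kappa^2-(1+\alpha^2)b^2\kappa^2\big].
\]
This is $\alpha^2LH(L)$, because $(s-b)^2+2b(s-b)+b^2=s^2$.

At $\ell=0$ the roots are $\lambda_1=0$ and $\lambda_2=-\alpha(a-b)/N$. If $H(L)<0$ with $L>0$, then $x_1x_2<0$. This proves (i), and shows that $a>b$ is necessary in (ii) and (iii).

Now let $a>b$, so that $x_1+x_2<0$ for all $\ell$. For $\ell\ne0$ both $x_j$ are then negative exactly when $H(L)>0$. Dividing the second formula in \eqref{e:key} by $L$ and letting $\ell\to0$ gives
\[
x_1/\ell^2\to-\frac{H(0)}{\alpha(a-b)^3}.
\]
This proves (ii) and (iii).
\end{Proof}

We now prove Theorem~\ref{t:main}, beginning with part (c).

\paragraph{Instability and uniqueness: part (c).}
If $a<0$, then $H(L)\le(L+a)(s-b)^2<0$ for small $L>0$. If $a\ge0$, the Cauchy-Schwarz inequality $(s-b)^2\le(1+\alpha^{-2})(s^2+\alpha^2b^2)$ gives
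\[
H(L)\le(s^2+\alpha^2b^2)\big((1+\alpha^{-2})(L+a)-\kappa^2\big).
\]
As $a\le\mu$, this is negative for small $L>0$ whenever $\kappa^2>(1+\alpha^{-2})\mu$. Both instability claims follow from (i).

For fixed $k$, the altitude of a stable wavetrain is a zero of $z\mapsto az-f(z)$ at which the derivative $a-b$ is positive. This derivative is monotone in $z$. So the set where it is positive is an interval, and that interval contains at most one zero.

\paragraph{Homogeneous oscillations: part (a).}
For $k=0$ we have $a=\mu$ and $H(L)=(L+\mu)(2L+\mu-b)^2$. By Lemma~\ref{l:crit} and part (c), the wavetrain is stable if $\mu>\max\{0,b\}$ and unstable if $\mu<\max\{0,b\}$. Along the branch $\mu=f(z)/z$ we have $(\mu,b)\to(\mu^\pm,b^\pm)$ as $z\to\pm1$, which gives the stability claims. By \eqref{e:der}, $\mu$ increases with decreasing $|z|$ if $\mu>b$, and decreases if $\mu<b$.

\paragraph{Sideband stability and stability: part (b).}
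The inequality
\[
H(0)=a(a-b)^2-\kappa^2(a^2+\alpha^2b^2)>0
\]
forces $a>0$, and for $a>\max\{0,b\}$ it is the same as $|k|<k_*$. By (ii) this proves the first claim.

Let the wavetrain be sideband stable. If $c\beta\ge0$, then $0\le b<a\le s$, and
\begin{equation}\label{e:mono}
\frac{H(L)}{s^2}=(L+a)\Big(1-\frac bs\Big)^2-\kappa^2\Big(1+\frac{\alpha^2b^2}{s^2}\Big)
\end{equation}
increases with $L$. If $c\beta<0$, then $b<0<a$, and $(s-b)^2\ge4s|b|$ gives
\[
H'(L)=(s-b)^2+4(L+a)(s-b)-4\kappa^2s\ \ge\ 4s\,(|b|+a-\kappa^2).
\]
This is positive when $16\alpha\mu\le|c\beta|r^2$, since then $\kappa^2<4\mu/r^2\le|c\beta|/(4\alpha)<|b|$. In both cases $H(0)>0$ implies $H>0$ on $[0,\infty)$, and (iii) applies.

Finally, if $c\beta=0$ then $f$ is constant. A stable wavetrain gives $|\mu^\pm|=|f|=a|z|<\mu$, so both $\pm\3$ are unstable by Lemma~\ref{l:poles}.

\paragraph{Fold points: part (d).}
Near a fold point, $a$ has the sign of $c\beta$. For $c\beta<0$ we apply (c). For $c\beta>0$, the expression \eqref{e:kstar} has the sign of $a-b$. So by (b), stability and sideband stability are both equivalent to $|k|<k_*$. Inserting $a=b=\mu_\sn$ under the root in \eqref{e:kstar} and using \eqref{e:fold} gives $k_*=\sgn(c)\,\tilde\omega/S+O(\tilde\omega^2)$. The theorem is proved. \hfill$\square$

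\subsection{Stability of wavetrains for $c\beta=0$}

Here $b=0$ and $f\equiv\eta:=h-\beta/\alpha$. For $k^2\ne\mu$ a wavetrain exists if and only if $|a|>|\eta|$, and then $z=\eta/a$. Moreover
\[
H(L)=s^2(L+a-\kappa^2).
\]
So a wavetrain is stable if and only if $a>\kappa^2$, that is, $k^2<\mu r^2/(4-3r^2)$. If $0<a<\kappa^2$, the unstable modes form the single band $0<L<\kappa^2-a$, so there is no secondary instability. The remaining assertions of \cite[Theorem 4]{MR} are contained in the following.

\begin{Corollary}\label{c:var}
Let $c\beta=0$. If $\mu\le|\eta|$, no wavetrain is stable, and those with $k^2\neq\mu$ are unstable. If $\mu>|\eta|$, the wavetrains are stable for $|k|<k_0$ and unstable for $|k|>k_0$. Here $k_0^2=\mu$ for $\eta=0$. For $\eta\ne0$,
\[
k_0^2=\mu-2|\eta|\sinh\Big(\frac13\operatorname{arsinh}\frac{2\mu}{|\eta|}\Big)\in(0,\mu-|\eta|),
\]
and the instability at $|k|=k_0$ is of sideband type.
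\end{Corollary}

\begin{Proof}
Wavetrains with $a<0$ are unstable, and those with $a=0$ are not stable and require $\eta=0$. Those with $a>0$ have $|\eta|<a\le\mu$, and for them
\[
a^2r^2(a-\kappa^2)=a^3+3\eta^2a-4\mu\eta^2 .
\]
The case $\eta=0$ is now clear. For $\mu>|\eta|>0$ the right side increases with $a$, is negative at $a=|\eta|$ and is positive at $a=\mu$. The substitution $a=2|\eta|\sinh\tau$ turns the equation for its zero into $\sinh3\tau=2\mu/|\eta|$.
\end{Proof}

\subsection{Examples for $c\beta\ne0$}\label{s:ex}

This section justifies item 3 of Remark~\ref{r:compare} and provides the Hopf instability. It is not needed for the proof of Theorem~\ref{t:main}.

\paragraph{No common threshold for $c\beta<0$.}
Take $\alpha=1/100$, $\beta=9/8$, $c=-1/2$ and $\mu=902$, so that $g(z)=225/(2-z)$. Equations \eqref{e:exist} and \eqref{e:kstar} give three wavetrains, all with $a>\max\{0,b\}$:
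\[
\begin{array}{c|ccccccc}
 & h & z & a & b & k^2 & k_*^2 & \text{sideband stable}\\ \hline
W_1 & 151 & 1/2 & 2 & -100 & 900 & 3121.2 & \text{yes}\\
W_2 & 151 & 1/3 & 48 & -81 & 854 & <694 & \text{no}\\
W_3 & 175 & 1/2 & 50 & -100 & 852 & <338 & \text{no}
\end{array}
\]
The wavetrains $W_1$ and $W_2$ solve the same equation, and the sideband stable one has the larger wavenumber.

The proof in \cite{MR} varies $k$ at fixed $z$ and $\mu$, which amounts to varying $h$. For $0\le b<\mu$ this also leads to a single threshold: at $L=0$ the right side of \eqref{e:mono} is positive for $k=0$ and decreases in $k^2\in[0,\mu-b)$. For $b<0$ it need not, as $W_1$ and $W_3$ show. (In \cite[\S4.3]{MR} the critical points of $\Lambda$ are taken to be negative in this case, but the coefficient signs stated there make them positive when they are real.)

\paragraph{No common threshold for $c\beta>0$.}
Let $c,\beta>0$, and choose $h$ so that there is a fold point at a small altitude $z_\sn>0$. For $\mu=\mu_\sn$, \eqref{e:fold} gives
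\[
S^2k^2=(1+\alpha^2)\frac{z_\sn(1+cz_\sn)}{c\,r_\sn^2}\,\tilde\omega^2+O(\tilde\omega^3).
\]
The coefficient is less than $1$, so by (d) the wavetrains with small $\tilde\omega>0$ are stable. Fix one such frequency $\omega_1$ and raise $\mu$ slightly, so that its wavetrain remains stable. Now $k^2=\mu-a$ is positive and increasing for $\omega\in[\omega_\sn,\omega_1]$, whereas $k_*\to0$ as $\omega\searrow\omega_\sn$. Hence there are wavetrains with $a>b>0$ and smaller $|k|$ that are not sideband stable.

\paragraph{Hopf instability.}
For $W_1$ we have $\kappa^2=1200$, so
\[
H(0)=2\cdot102^2-1200\cdot5>0,\qquad H(4)=6\cdot110^2-1200\cdot101<0 .
\]
Thus $W_1$ is sideband stable and yet unstable. Keep its values of $h$ and $z$, and let $k$ increase from $0$ to $30$ with $\mu=2+k^2$. Then $a$ and $b$ stay fixed and $H$ decreases pointwise. The wavetrain is stable at $k=0$, and $H(0)$ stays positive throughout. Since $H(L)\to\infty$ as $L\to\infty$, stability is first lost at some $k>0$ for which $H$ has a zero $L>0$. By \eqref{e:key} an eigenvalue then lies on the imaginary axis. It is nonzero because $\Im q=\alpha b\kappa\ell\neq0$. This is a Hopf instability of an otherwise stable wavetrain.

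\end{document}
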